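\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\en}[1]{\mu^c_{\langle #1\rangle}}

\begin{document}

\title{On existence and characterization of regular Dirichlet subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

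\begin{abstract}
We determine which regular Dirichlet forms have a proper regular Dirichlet subspace, and we describe all regular Dirichlet subspaces of every form without diffusion part. A non-zero diffusion part always produces proper subspaces and proper extensions. Without it, each subspace is determined by a random compact set $Z$, the range of a random chain of finite energy: a continuous function of the original domain belongs to the subspace if and only if it maps $Z$ to a Lebesgue null set almost surely. For symmetric L\'evy processes the existence problem has an explicit answer. On the line, a proper subspace exists if and only if the paths have infinite variation. In dimension $d\ge2$, it exists if and only if the process is not compound Poisson. In particular a multi-dimensional isotropic stable process, whatever its index, is not determined by its Beurling--Deny decomposition.
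\end{abstract}

\maketitle

\section{Introduction}\label{INTRO}

A regular Dirichlet form consists of a formula, its Beurling--Deny decomposition, and a domain. The formula records how the associated Markov process diffuses, jumps and is killed. When can the domain be made smaller without changing the formula or losing regularity, and in which ways? These are the problems of existence and characterization of regular Dirichlet subspaces, which go back to \cite{FY} and \cite{FFY}.

For one-dimensional Brownian motion both were solved by Fang, Fukushima and Ying \cite{FFY}. The subspaces correspond to the measurable sets $F\subset\R$ whose complement has positive measure in every interval. As shown by Li and Ying \cite{LY17}, the subspace attached to $F$ consists of the $u\in H^1(\R)$ with $u'=0$ a.e.\ on $F$. With $|\cdot|$ denoting Lebesgue measure, it can therefore be written as
\begin{equation}\label{EQBM}
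\{u\in H^1(\R): |u(F)|=0\}.
\end{equation}
By taking traces on $F$, they also found that a subspace can keep the jumps of a form and lose all of its diffusion part. Linear diffusions and quasidiffusions are now well understood \cite{FHY,LSY,LY19,LY23}. Proper subspaces have been constructed for multi-dimensional Brownian motion and uniformly elliptic forms \cite{LY15}, and it is suggested in \cite{LY19} that strongly local forms always have them.

The role of jumps has been less clear. Compound Poisson processes have no proper subspace \cite{LYk}, while a pure jump example which has one appears in \cite{LY19}. The closest earlier work is that of Qian, Ying and Zheng \cite{QYZ}. They proved that the symmetric $\alpha$-stable process on $\R$ has a proper subspace if and only if $\alpha\ge1$, and described the subspaces by scale functions when $\alpha>1$. They also proved that a symmetric L\'evy process on $\R$ with finite variation has none, and related the general question to the variation of the paths. Li and Ying \cite{LY23} then asked what property of general jumps decides the matter.

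We answer this question on arbitrary state spaces. The idea is to keep the description \eqref{EQBM} and let the set $F$ be random. The results are the following.
\begin{itemize}
\item[(A)] Every regular Dirichlet subspace of a form without diffusion part is given by a condition ``$|u(Z)|=0$ a.s.'', where $Z$ is the range of a random chain of finite energy (Theorem~\ref{THMCH}).
\item[(B)] A regular Dirichlet form has a proper regular Dirichlet subspace if and only if either its diffusion part is non-zero, or some totally disconnected compact set carries a random chain of finite energy on which a continuous function of the domain fails this condition (Theorem~\ref{THMEX}). A non-zero diffusion part also always gives a proper regular extension (Theorem~\ref{THMEXT}).
\item[(C)] A symmetric L\'evy process on $\R^d$ has a proper regular Dirichlet subspace if and only if it has infinite variation when $d=1$, and if and only if it is not compound Poisson when $d\ge2$. It has a proper regular extension if and only if it has a Gaussian part (Theorem~\ref{THMLEVY}).
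\end{itemize}
Thus finite variation is the exact dividing line on $\R$ and plays no role in higher dimensions. The characterization (A) does not cover forms with a diffusion part, such as multi-dimensional Brownian motion. For those we settle only the existence of subspaces and extensions.

Several ideas come from outside the theory of Dirichlet forms. Random chains are a discontinuous analogue of the test plans of Ambrosio, Gigli and Savar\'e \cite{AGS}, and the reduction to a single chain parallels \cite{Pa}. Proposition~\ref{PROPFLOW} is modelled on Smirnov's decomposition of a flow into curves \cite{Sm,PS}, although we prove it directly. Functions that are locally constant near a totally disconnected set are a classical tool in the study of removable sets \cite{AB,He}.

We now fix the notation, following \cite{CF,FOT}. Let $E$ be a locally compact separable metric space, $E_\Delta$ its one-point compactification, and $m$ a Radon measure with full support. Functions in $C_c(E)$ are set to $0$ at $\Delta$. Throughout, $(\cE,\cF)$ is a regular Dirichlet form on $L^2(E,m)$. We write $\cE(u)=\cE(u,u)$ and $\cC=\cF\cap C_c(E)$. A \emph{regular Dirichlet subspace}, or simply a \emph{regular subspace}, is a space $\cF'\subset\cF$ such that $(\cE,\cF')$ is a regular Dirichlet form on $L^2(E,m)$. In that case $\cF$ is a \emph{regular extension} of $\cF'$. Both are called \emph{proper} if $\cF'\neq\cF$.

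Put $\nabla u(x,y)=u(y)-u(x)$. For $u\in\cC$ the Beurling--Deny formula reads
\[
\cE(u)=\cE^c(u)+\int(\nabla u)^2\,dJ+\int u^2\,dk,\qquad \cE^c(u)=\tfrac12\en{u}(E).
\]
The jumping measure $J$ is a symmetric Radon measure on $E\times E$ off the diagonal, $k$ is the killing measure, and $\en u$ is the energy measure of the diffusion part $\cE^c$. We use the standard properties of $\en u$ \cite[\S3.2]{FOT}. It is determined locally by $u$, vanishes on open sets where $u$ is constant, obeys the Leibniz rule and decreases under normal contractions. For each Borel set $A$, the map $u\mapsto\en u(A)^{1/2}$ is a continuous seminorm on $\cF$.

By \cite[Theorem~2.1]{LY15}, a regular subspace has the same $J$ and $k$ as $\cF$, so its diffusion part is the restriction of $\cE^c$. We write $\|\cdot\|$ for the norm of $L^2(J)$ and set
\[
\cD=\{u\in C_c(E):\|\nabla u\|<\infty\},\qquad \|u\|_*=\|u\|_\infty+\|\nabla u\|.
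\]
The space $(\cD,\|\cdot\|_*)$ is separable, because it embeds in $C_0(E)\times L^2(J)$.

In \S\ref{CHAIN} we introduce random chains and prove (A). In \S\ref{EXIST} we deduce the existence criterion and treat extensions. In \S\ref{CANTOR} we construct totally disconnected sets of small electrical resistance from the jumping measure alone. This gives (C), and it applies equally to jump kernels on manifolds.

\section{Random chains and forms without diffusion part}\label{CHAIN}

\subsection{Null functions of a random chain}

Call a linear space $\cA\subset C_c(E)$ \emph{standard} if it separates the points of $E_\Delta$ and is stable under composition with Lipschitz functions vanishing at $0$. For instance, $\cC$ and $\cD$ are standard. A standard space is an algebra and a lattice, so it is dense in $C_0(E)$ by the Stone--Weierstrass theorem. By truncation it contains cutoff functions: if $A,B\subset E_\Delta$ are disjoint and compact and $\Delta\in B$, then some $u\in\cA$ with $0\le u\le1$ equals $1$ near $A$ and $0$ near $B$.

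\begin{lemma}\label{LMSTD}
\begin{itemize}
\item[(1)] If $\cA\subset\cC$ is standard, then its $\cE_1$-closure $\overline\cA$ is a regular subspace, and $\cA$ is $\|\cdot\|_*$-dense in $\overline\cA\cap C_c(E)$.
\item[(2)] Assume $\cE^c=0$. If $f\in C_c(E)$ is the uniform limit of functions $u_n\in\cC$ with $\sup_n\|\nabla u_n\|<\infty$, then $f\in\cC$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\tau_\eps(t)=(-\eps)\vee t\wedge\eps$. If $f,u\in C_c(E)$ and $\|u-f\|_\infty\le\eps$, then $u-\tau_\eps(u)$ is supported in $\supp f$ and is within $2\eps$ of $f$.

(1) This observation shows that $\cA$ is dense in $L^2(E,m)$. Its closure is Markovian by \cite[Theorem~3.1.1]{FOT}, and so is a regular subspace. Let $f\in\overline\cA\cap C_c(E)$. Take $v_n,w\in\cA$ with $\cE_1(v_n-f)\to0$ and $\|w-f\|_\infty\le\eps$. Then $u_n=w+\tau_\eps(v_n-w)$ belongs to $\cA$ and $\|u_n-f\|_\infty\le2\eps$. Since $\tau_\eps(f-w)=f-w$, we have $\cE_1(u_n-f)\to0$ by \cite[Theorem~1.4.2(v)]{FOT}.

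(2) By the same observation we may assume $\supp u_n\subset\supp f$. Then $u_n$ is $\cE_1$-bounded and converges to $f$ in $L^2(E,m)$, so $f\in\cF$.
\end{proof}

A \emph{chain} is a continuous map $\gamma:T\to E_\Delta$, where $T\subset\R$ is non-empty and compact. Its \emph{range} is $Z=\gamma(T)$. The bounded components $(a,b)$ of $\R\setminus T$ are its \emph{gaps}. A gap with $\gamma(a)\ne\gamma(b)$ gives a \emph{jump} $(\gamma(a),\gamma(b))$. For $\phi\ge0$ on $E_\Delta\times E_\Delta$ vanishing on the diagonal, put
\[
S_\phi(\gamma)=\sum_{\text{gaps }(a,b)}\phi(\gamma(a),\gamma(b)).
\]

We identify a chain with its graph and use the Hausdorff metric on compact subsets of $\R\times E_\Delta$. If $\gamma_n\to\gamma$, then each gap $(a,b)$ of $\gamma$ is a limit of gaps $(a_n,b_n)$ of $\gamma_n$, and $\gamma_n(a_n)\to\gamma(a)$, $\gamma_n(b_n)\to\gamma(b)$. Hence $S_\phi$ is lower semicontinuous when $\phi$ is continuous. Also $\gamma\mapsto|u(Z)|$ is upper semicontinuous when $u$ is continuous. These facts provide the measurability needed below.

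A random chain has \emph{finite energy} if the mean measure of its jumps is $gJ$ for some $g\in L^2(J)$, that is,
\[
\bE S_\phi(\gamma)=\int\phi\,g\,dJ\qquad\text{for all Borel $\phi$ as above}.
\]
Its \emph{null functions} form the class
\[
\cN(\gamma)=\{u\in\cD:|u(Z)|=0\text{ a.s.}\}.
\]
Both notions involve the Dirichlet form only through $J$.

\begin{lemma}\label{LMNULL}
Let $\gamma$ be a random chain of finite energy. A function $u\in\cD$ belongs to $\cN(\gamma)$ if and only if, almost surely, $w=u\circ\gamma$ satisfies
\begin{equation}\label{EQSUM}
w(t)-w(s)=\sum_{\text{gaps }(a,b)\subset(s,t)}\big(w(b)-w(a)\big)\qquad\text{for all $s<t$ in $T$}.
\end{equation}
The class $\cN(\gamma)$ is a $\|\cdot\|_*$-closed linear subspace of $\cD$, stable under composition with Lipschitz functions vanishing at $0$.
\end{lemma}

\begin{proof}
Since $\bE S_{|\nabla u|}\le\|g\|\,\|\nabla u\|$, the series converges absolutely a.s.

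Suppose $|w(T)|=0$, and interpolate $w$ linearly in the gaps. By the intermediate value theorem, the interval between $w(s)$ and $w(t)$ is covered by $w(T)$ and the images of the gaps in $(s,t)$. Hence
\begin{equation}\label{EQINEQ}
|w(t)-w(s)|\le\sum_{\text{gaps }(a,b)\subset(s,t)}|w(b)-w(a)|.
\end{equation}
Remove finitely many gaps so that the others contribute less than $\eps$ to $S_{|\nabla u|}$. Applying \eqref{EQINEQ} to each remaining piece of $T\cap[s,t]$ shows that the two sides of \eqref{EQSUM} differ by at most $2\eps$.

Conversely, \eqref{EQSUM} implies \eqref{EQINEQ}. The same removal then cuts $T$ into finitely many pieces on which the oscillations of $w$ add up to less than $\eps$. So $|w(T)|=0$.

Linearity is clear from \eqref{EQSUM}, and Lipschitz functions map null sets to null sets. If $\|u_n-u\|_*\to0$, then $S_{|\nabla(u_n-u)|}\to0$ a.s.\ along a subsequence, so \eqref{EQSUM} passes from $u_n$ to $u$.
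\end{proof}

\subsection{Characterization of the domain}

Let $\Gamma$ be the class of random chains of finite energy with $\cC\subset\cN(\gamma)$. It contains the constant chains. The next proposition produces further members of $\Gamma$ from flows along the jumps.

\begin{proposition}\label{PROPFLOW}
Let $g\in L^2(J)$ and let $\rho$ be a finite signed measure on $E$ such that
\begin{equation}\label{EQFLOW}
\int u\,d\rho=\int g\,\nabla u\,dJ,\qquad u\in\cC.
\end{equation}
Then there is $\gamma\in\Gamma$ such that $\int f\,d\rho\le\|g\|\,\|\nabla f\|$ for every $f\in\cN(\gamma)$.
\end{proposition}

\begin{proof}
We may assume $\rho\ne0$. Extend $\rho$ to $E_\Delta$ by giving $\Delta$ the mass $-\rho(E)$. Multiply $\rho$ and $g$ by a positive constant so that $\rho^+$ and $\rho^-$ are probability measures. Let
\[
M(dx,dy)=\big(g^+(x,y)+g^-(y,x)\big)J(dx,dy).
\]
Its density is in $L^2(J)$. By the symmetry of $J$, we have $\int|\nabla f|\,dM\le\|g\|\,\|\nabla f\|$ for $f\in\cD$, and
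\begin{equation}\label{EQM}
\int u\,d\rho=\int\nabla u\,dM
\end{equation}
for all $u$ in the vector lattice $\cC+\R\subset C(E_\Delta)$.

\emph{Step 1: a metric.} Take a $\|\cdot\|_*$-dense sequence $(u_j)$ in $\cC$ and $c_j>0$ with $\sum c_j\|u_j\|_*<\infty$. Set $r=\sum_jc_j|\nabla u_j|$. This is a continuous metric on the compact space $E_\Delta$, so it induces the topology. Moreover $r\in L^2(J)$, and hence $\int r\,dM<\infty$.

We claim that \eqref{EQM} holds for every function $w$ that is $1$-Lipschitz for $r$. Let $(x_i)$ be dense in $E_\Delta$, let $r_n$ be the $n$-th partial sum of $r$, and put
\[
w_n(x)=\min_{i\le n}\big(w(x_i)+r_n(x,x_i)\big).
\]
Then $w_n\in\cC+\R$, $|\nabla w_n|\le r$, and $w_n\to w$ uniformly. Dominated convergence proves the claim.

\emph{Step 2: finite chains.} For a finite measure $\Lambda$ on $E_\Delta\times E_\Delta$ with marginals $\Lambda_1,\Lambda_2$, write $\partial\Lambda=\Lambda_2-\Lambda_1$. The measure $M_n=1_{\{r>1/n\}}M$ is finite. By Step 1, every $1$-Lipschitz $w$ satisfies
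\[
\int w\,d(\rho-\partial M_n)\le\eps_n:=\int_{\{r\le1/n\}}r\,dM,
\]
and $\eps_n\to0$. The Kantorovich--Rubinstein duality \cite[Theorem~1.14]{Vi} gives a finite positive measure $R_n$ with $\partial R_n=\rho-\partial M_n$ and $\int r\,dR_n\le\eps_n$.

Put $\Lambda=M_n+R_n$, so that $\partial\Lambda=\rho$, and put $\eta=\Lambda_1+\rho^+=\Lambda_2+\rho^-$. Disintegrate $\Lambda(dx,dy)=\eta(dx)p(x,dy)$. Here $p$ is a sub-Markov kernel, $1-p(\cdot,E_\Delta)=d\rho^+/d\eta$, and $\eta=\rho^-+\eta p$. Iterating the last identity gives $\sum_{i\ge0}\rho^-p^i\le\eta$.

Run the Markov chain $Y_0,Y_1,\dots$ with kernel $p$ and initial law $\rho^-$. The bound just obtained has three consequences. The chain dies after finitely many steps. The mean measure of its steps $(Y_{i-1},Y_i)$ is at most $\Lambda$. The law of its last position is at most $\rho^+$, and therefore equals $\rho^+$.

Set $t_i=\sum_{1\le l\le i}r(Y_{l-1},Y_l)$, $T_n=\{t_0,t_1,\dots\}$ and $\gamma_n(t_i)=Y_i$. Then $\gamma_n$ is a $1$-Lipschitz random chain whose first and last points have laws $\rho^-$ and $\rho^+$. Each gap has length equal to the $r$-length of its jump, and
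\begin{equation}\label{EQSN}
\bE S_\phi(\gamma_n)\le\int\phi\,dM+c\,\eps_n\qquad\text{whenever }0\le\phi\le c\,r.
\end{equation}

\emph{Step 3: the limit.} By \eqref{EQSN} with $\phi=r$, the expectations of $\max T_n$ are bounded. The non-empty compact subsets of $[0,\ell]\times E_\Delta$ form a compact space for each $\ell$, so the laws of the graphs of $\gamma_n$ are tight. By Skorokhod's representation we may assume that a subsequence converges a.s. The limit is the graph of a $1$-Lipschitz chain $\gamma:T\to E_\Delta$, and its first and last points again have laws $\rho^-$ and $\rho^+$.

If $\phi\ge0$ is continuous with compact support off the diagonal, then $\phi\le c\,r$ for some $c$. Lower semicontinuity, Fatou's lemma and \eqref{EQSN} give $\bE S_\phi(\gamma)\le\int\phi\,dM$. So the mean measure of the jumps of $\gamma$ is at most $M$, and $\gamma$ has finite energy.

Fix $\delta>0$. For large $n$ the set $T$ lies in $T_n+[-\delta,\delta]$, which has Lebesgue measure $2\delta+S_{r\wedge2\delta}(\gamma_n)$. Hence
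\[
\bE|T|\le2\delta+\int(r\wedge2\delta)\,dM.
\]
Letting $\delta\to0$ gives $|T|=0$ a.s. Each $u_j\circ\gamma$ is Lipschitz, so $u_j\in\cN(\gamma)$. Since $\cN(\gamma)$ is closed, $\gamma\in\Gamma$.

Finally, for $f\in\cN(\gamma)$, formula \eqref{EQSUM} yields
\[
\int f\,d\rho=\bE\big[f(\gamma(\max T))-f(\gamma(\min T))\big]\le\int|\nabla f|\,dM\le\|g\|\,\|\nabla f\|.\qedhere
\]
\end{proof}

We can now extend \eqref{EQBM} to all forms without diffusion part.

\begin{theorem}\label{THMCH}
Let $(\cE,\cF)$ be a regular Dirichlet form with $\cE^c=0$.
\begin{itemize}
\item[(1)] There is a random chain of finite energy whose range $Z$ satisfies
\[
\cF\cap C_c(E)=\Big\{u\in C_c(E):\int(\nabla u)^2dJ<\infty\ \text{ and }\ |u(Z)|=0\text{ a.s.}\Big\}.
\]
\item[(2)] The regular subspaces of $\cF$ are exactly the $\cE_1$-closures $\cF_\gamma$ of the spaces $\cC\cap\cN(\gamma)$, where $\gamma$ is a random chain of finite energy such that $\cC\cap\cN(\gamma)$ separates the points of $E_\Delta$. For every such $\gamma$,
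\[
\cF_\gamma\cap C_c(E)=\{u\in\cC:|u(Z)|=0\text{ a.s.}\}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
(1) We first show that $\cC=\bigcap_{\gamma\in\Gamma}\cN(\gamma)$. Let $f$ belong to the intersection. Put $c=\|\nabla f\|+1$ and $B=\{u\in\cC:\|\nabla u\|\le c\}$.

Suppose that $f$ is not in the uniform closure of the symmetric convex set $B$. The Hahn--Banach theorem in $C_0(E)$ then gives a finite signed measure $\rho$ with
\[
\sup_{u\in B}\Big|\int u\,d\rho\Big|\le c<\int f\,d\rho.
\]
By homogeneity $|\int u\,d\rho|\le\|\nabla u\|$ for all $u\in\cC$. So \eqref{EQFLOW} holds for some $g$ with $\|g\|\le1$. Proposition~\ref{PROPFLOW} gives $\int f\,d\rho\le\|\nabla f\|<c$, a contradiction. Thus $f$ is in the uniform closure of $B$, and $f\in\cC$ by Lemma~\ref{LMSTD}(2).

The sets $\cN(\gamma)$ are closed in the separable metric space $\cD$. By the Lindel\"of property, $\cC=\bigcap_j\cN(\gamma_j)$ for some sequence $\gamma_j\in\Gamma$. Let $g_jJ$ be the mean measure of the jumps of $\gamma_j$. Choose $p_j>0$ with $\sum p_j=1$ and $\sum p_j\|g_j\|<\infty$. The mixture $\gamma$ of the $\gamma_j$ with weights $p_j$ has finite energy, and $\cN(\gamma)=\cC$.

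(2) A regular subspace $\cF'$ has jumping measure $J$ and no diffusion part. By (1), $\cF'\cap C_c(E)=\cN(\gamma)$ for some $\gamma$ of finite energy. This space lies in $\cC$, separates points and is dense in $\cF'$. So $\cF'=\cF_\gamma$.

Conversely, if $\cC\cap\cN(\gamma)$ separates points, it is standard by Lemma~\ref{LMNULL}. By Lemma~\ref{LMSTD}(1), $\cF_\gamma$ is a regular subspace. Since $\cN(\gamma)$ is $\|\cdot\|_*$-closed, the same lemma gives $\cF_\gamma\cap C_c(E)=\cC\cap\cN(\gamma)$.
\end{proof}

\begin{remark}
\begin{itemize}
\item[(1)] Part (1) supplies what the Beurling--Deny formula omits: the triple $(J,k,Z)$ determines the form together with its domain. The law of $Z$ is not unique. The separation condition in (2) plays the part of the measure-density of $F^c$ in \eqref{EQBM}.
\item[(2)] Let $F\subset\R$ be compact and nowhere dense, with gaps $(a_n,b_n)$ of lengths $d_n$. The traces on $F$ studied in \cite{LY17} have a jumping measure with mass $1/(4d_n)$ at $(a_n,b_n)$ and at $(b_n,a_n)$. The identity map of $F$ is a deterministic chain, and it has finite energy because $\sum d_n<\infty$. By \eqref{EQSUM}, its null functions form the pure jump trace space found there.
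\end{itemize}
\end{remark}

\section{Existence of proper subspaces and extensions}\label{EXIST}

\subsection{Subspaces}

In this section $\cE^c$ need not vanish. For a totally disconnected compact set $K\subset E$, let
\[
\cC^K=\{u\in\cC: u\text{ is constant on a neighbourhood of each point of }K\},
\]
and let $\cF^K$ be its $\cE_1$-closure. Given distinct $x,y\in E_\Delta$, the set $K\cup\{x,y,\Delta\}$ is compact and totally disconnected. It therefore splits into two disjoint compact sets, one containing $x$ and the other $y$. A cutoff function for this pair belongs to $\cC^K$. So $\cC^K$ is standard, and $\cF^K$ is a regular subspace.

\begin{lemma}\label{LMTRAP}
Let $Z$ be a random compact subset of a compact set $L\subset E$. Suppose that a sequence $u_n\in C(L)$ separates the points of $L$ and that $|u_n(Z)|=0$ a.s.\ for every $n$. Then $\bP(Z\subset K)>0$ for some totally disconnected compact set $K\subset L$.
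\end{lemma}

\begin{proof}
By Fubini's theorem, $\bP(t\in u_n(Z))=0$ for a.e.\ $t\in\R$. For each $n$ choose a dense sequence $(t_{n,i})_{i\geq 1}$ of such $t$. Since $u_n(Z)$ is compact, there are $\delta_{n,i}>0$ with
\[
\sum_{n,i}\bP\big(\operatorname{dist}(t_{n,i},u_n(Z))<\delta_{n,i}\big)<1.
\]
Let $K=\{x\in L:|u_n(x)-t_{n,i}|\ge\delta_{n,i}\text{ for all }n,i\}$. Then $K$ is compact and $\bP(Z\subset K)>0$. No $u_n(K)$ contains an interval, so every $u_n$ is constant on each connected subset of $K$. Hence $K$ is totally disconnected.
\end{proof}

\begin{theorem}\label{THMEX}
For any regular Dirichlet form $(\cE,\cF)$ the following are equivalent.
\begin{itemize}
\item[(i)] $\cF$ has a proper regular subspace.
\item[(ii)] $\cF^K\ne\cF$ for some totally disconnected compact set $K\subset E$.
\item[(iii)] Either $\cE^c\ne0$, or there are a totally disconnected compact set $K\subset E$, a random chain of finite energy with $Z\subset K$ a.s., and $f\in\cC$ such that $\bP(|f(Z)|>0)>0$.
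\end{itemize}
\end{theorem}

\begin{proof}
Clearly (ii) implies (i).

Assume (iii), and suppose first that $\cE^c\neq0$. Take $f\in\cC$ with $\cE^c(f)>0$. Apply Lemma~\ref{LMTRAP} to a single random point of $\supp f$ with law proportional to $\en f$. This gives a totally disconnected compact $K$ with $\en f(K)>0$. The continuous seminorm $u\mapsto\en u(K)^{1/2}$ vanishes on $\cC^K$, hence on $\cF^K$. So $f\notin\cF^K$.

In the second case of (iii), each $u\in\cC^K$ takes finitely many values on $K$, so $\cC^K\subset\cN(\gamma)$. Lemmas~\ref{LMSTD}(1) and \ref{LMNULL} give $\cF^K\cap C_c(E)\subset\cN(\gamma)$, and again $f\notin\cF^K$. Thus (iii) implies (ii).

Finally assume (i) and $\cE^c=0$. Let $\cF'$ be a proper regular subspace. By Theorem~\ref{THMCH}(1), $\cF'\cap C_c(E)=\cN(\gamma)$ for some $\gamma$ of finite energy. Since $\cC$ is dense in $\cF$, there is $f\in\cC\setminus\cN(\gamma)$.

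The set $\{t\in T:f(\gamma(t))\ne0\}$ is a union of sets $T\cap[p,q]$ with rational $p<q$. So for some fixed $p<q$, with positive probability, the set $Z'=\gamma(T\cap[p,q])$ lies in $\supp f$ and $|f(Z')|>0$. Restrict $\gamma$ to $T\cap[p,q]$ and condition on this event. Restriction decreases the mean measure of the jumps, and conditioning at most multiplies it by a constant. So the new chain has finite energy, and the functions in $\cF'\cap C_c(E)$ remain null.

Apply Lemma~\ref{LMTRAP} to its range, using a uniformly dense sequence in $\cF'\cap C_c(E)$, and condition once more on $\{Z'\subset K\}$. The resulting chain satisfies (iii).
\end{proof}

\begin{remark}
By (ii), a domain that can be made smaller at all can be made smaller by a change along one totally disconnected compact set. For the existence problem, therefore, nothing is lost by considering only subspaces of the Cantor type studied in \cite{LY17}. Total disconnectedness cannot be omitted from (iii), since any arc is a chain without jumps.
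\end{remark}

\subsection{Extensions}

In \cite{LY19}, extensions of one-dimensional Brownian motion are obtained by cutting the line along a null set. We shall cut $E$ along a null family of level sets of a function. The next lemma keeps the jump energy of the new functions finite.

\begin{lemma}\label{LMCANTOR}
Let $f\in\cC$ and $\|f\|_\infty\le1/2$. There is a continuous non-decreasing function $c$ on $\R$, locally constant outside a closed null set $A$, such that the functions $f_\theta=c(f+\theta)-c(\theta)$ satisfy
\[
|f_\theta|\le1_{\supp f},\qquad\int_0^1f_\theta\,d\theta=f,\qquad\int_0^1\|\nabla f_\theta\|^2\,d\theta<\infty.
\]
\end{lemma}

\begin{proof}
Let $\sigma$ be the image of the finite measure $(\nabla f)^2J$ under $|\nabla f|$. It is carried by $(0,1]$. Choose integers $0=n_0<n_1<\cdots$ with $n_{j+1}\ge n_j+2$ and $\sigma((0,2^{-n_j}])\le4^{-j}$ for $j\ge1$.

Consider a random number in $[0,1]$ whose binary digits in positions $n_1,n_2,\dots$ are $0$ and whose other digits are independent and fair. Extend its law periodically to a measure $\kappa$ on $\R$. This measure has no atoms, and its support $A$ is a null set. Let $c$ be a distribution function of $\kappa$. Then $c(t)-t$ has period $1$, which gives the first two assertions.

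If $n_j\le n<n_{j+1}$, a dyadic interval of length $2^{-n}$ has $\kappa$-mass at most $2^{j-n}$. So any interval of length $t\in(2^{-n_{j+1}},2^{-n_j}]$ has mass at most $2^{j+2}t$. The average mass of its translates is $t$. Hence, for all $s$,
\[
\int_0^1\big(c(s+t+\theta)-c(s+\theta)\big)^2d\theta\le2^{j+2}t^2.
\]
It follows that $\int_0^1\|\nabla f_\theta\|^2d\theta\le\sum_{j\ge0}2^{j+2}\sigma((0,2^{-n_j}])<\infty$.
\end{proof}

\begin{theorem}\label{THMEXT}
Let $(\cE,\cF)$ be a regular Dirichlet form.
\begin{itemize}
\item[(1)] If $\cE^c\ne0$, then $\cF$ has a proper regular extension.
\item[(2)] If $\cE^c=0$ and $\cC=\cD$, then it has none.
\item[(3)] If $\cE^c=0$, $\cC\neq\cD$, and $k$ and $J(\cdot\times E)$ are absolutely continuous with respect to $m$, then it has one.
\end{itemize}
\end{theorem}

\begin{proof}
(1) Take $f\in\cC$ with $\|f\|_\infty\le1/2$ and $\cE^c(f)>0$. Let $A$ and $f_\theta$ be as in Lemma~\ref{LMCANTOR}. The set $G_\theta=\{x:f(x)+\theta\notin A\}$ is open, and each point of $E$ lies in $G_\theta$ for a.e.\ $\theta$.

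By Fubini's theorem, for a.e.\ $\theta$ we have $f_\theta\in\cD$, and $E\setminus G_\theta$ is null for $m$, for $k$, for $J(\cdot\times E)$, and for $\en{u}$ with $u$ in a countable dense subset of $\cF$. By continuity it is then null for $\en u$ for all $u\in\cF$. Fix such a $\theta$ and write $G=G_\theta$.

Let $\cA$ consist of those $u\in\cD$ such that $\varphi u\in\cC$ for every $\varphi\in\cC$ supported in $G$, and such that the locally defined measure $\en u$ on $G$ is finite. For $u\in\cA$ and open $V\subset G$, put
\[
Q_V(u)=\tfrac12\en u(V)+\int_{V\times V}(\nabla u)^2dJ+\int_Vu^2dk.
\]
The space $\cA$ is standard and contains $\cC$. Normal contractions decrease $Q_G$, and $Q_G=\cE$ on $\cC$. Moreover $f_\theta\in\cA$ and $\en{f_\theta}(G)=0$. Indeed, near any compact subset of $G$, the function $f_\theta$ is locally constant and agrees with a Lipschitz function of $f$.

We claim that $Q_G$ is lower semicontinuous on $\cA$ with respect to $L^2(E,m)$, and hence closable. Let $u_n\to u$ in $L^2(E,m)$, where $u_n,u\in\cA$ and $Q_G(u_n)$ is bounded. After truncation we may assume $|u_n|\le\|u\|_\infty$. Let $V$ be open with compact closure in $G$, and let $\varphi\in\cC$ be supported in $G$ and equal to $1$ on $V$. The Leibniz rule gives
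\[
\cE(\varphi u_n)\le2\|\varphi\|_\infty^2Q_G(u_n)+2\|u\|_\infty^2\cE(\varphi).
\]
So $\varphi u_n\to\varphi u$ weakly in $\cF$. On $\cC$ the quadratic form $Q_V$ is non-negative and bounded by $\cE$, so it is weakly lower semicontinuous. Therefore
\[
Q_V(u)=Q_V(\varphi u)\le\liminf_nQ_V(\varphi u_n)\le\liminf_nQ_G(u_n).
\]
Letting $V\uparrow G$ proves the claim. By \cite[Theorem~3.1.1]{FOT}, the closure of $(Q_G,\cA)$ is a regular Dirichlet form. It extends $(\cE,\cF)$ and contains $f_\theta$.

Suppose that none of these extensions is proper. Then for a.e.\ $\theta$ the function $f_\theta$ lies in the closed subspace $\cF_0=\{u\in\cF:\cE^c(u)=0\}$, and $\int_0^1\cE_1(f_\theta)\,d\theta<\infty$. The map $\theta\mapsto f_\theta$ is continuous into $L^2(E,m)$, and hence measurable into the separable Hilbert space $\cF$. Its Bochner integral $f$ therefore lies in $\cF_0$. This contradicts $\cE^c(f)>0$.

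(2) A regular extension has the same jumping measure. So its continuous functions with compact support lie in $\cD=\cC$, and they are dense in it.

(3) The form $\|\nabla u\|^2+\int u^2dk$ is well defined on $m$-equivalence classes. By Fatou's lemma it is lower semicontinuous on $L^2(E,m)$. The closure of its restriction to $\cD$ is a regular extension containing $\cD$, and so it is proper.
\end{proof}

\section{Cantor sets of small resistance and L\'evy processes}\label{CANTOR}

\subsection{Construction of the sets}

We now give conditions on $J$ alone which guarantee proper subspaces. Suppose that an open set $U\subset E$ is homeomorphic to a connected open subset of $\R^d$, and identify it with that subset. Assume one of the following.
\begin{description}
\item[(H1)] $d=1$, and $\sup_{a<t<b}J\big((a,t)\times(t,b)\big)=\infty$ for every non-empty interval $(a,b)\subset U$.
\item[(H2)] $d\ge2$, and $J(V\times V)=\infty$ for every non-empty open set $V\subset U$.
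\end{description}
A \emph{cell} is a non-empty connected open subset of $U$. We regard $J(V\times V')$ as the conductance between disjoint cells $V$ and $V'$.

\begin{lemma}\label{LMCELL}
Let $V$ be a cell, $\lambda$ a finite measure on $U$, and $\eps>0$. There are cells $V_1,\dots,V_N$ of diameter less than $\eps$ whose closures are disjoint compact subsets of $V$, and a tree with vertex set $\{1,\dots,N\}$, such that
\[
\lambda\Big(V\setminus\bigcup_iV_i\Big)<\eps,\qquad\sum_{\text{edges }\{i,j\}}\frac1{J(V_i\times V_j)}<\eps.
\]
\end{lemma}

\begin{proof}
Every cell is an increasing union of cells with compact closure inside it, and both inequalities are strict. So it is enough to find disjoint cells $V_i\subset V$, with no condition on their closures.

Assume (H1). Take a bounded interval $(t_0,t_N)\subset V$ outside which $\lambda|_V$ has mass less than $\eps$. In it take disjoint open intervals $(a_i,b_i)$, $1\le i<N$, ordered from left to right, such that any choice of $t_i\in(a_i,b_i)$ cuts $(t_0,t_N)$ into pieces shorter than $\eps$. The function $t\mapsto J((a_i,t)\times(t,b_i))$ is lower semicontinuous and has infinite supremum. So it exceeds $N/\eps$ on a non-empty open set, in which we choose $t_i$ with $\lambda(\{t_i\})=0$. The cells $V_i=(t_{i-1},t_i)$, joined consecutively, have the required properties.

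Assume (H2). Restrict $J$ to $U\times U$, where it is $\sigma$-finite. Only countably many lines $\ell$ through the origin satisfy $J\{y-x\in\ell\}>0$. Among the hyperplanes $H$ with a given normal, only countably many satisfy $\lambda(H)+J(H\times U)>0$. Since $d\ge2$, we may rotate and translate the coordinates so that no coordinate axis is such a line, and no dyadic hyperplane $\{x_l=q\}$, with $q$ a dyadic rational, is such a hyperplane.

Take a compact connected set in $V$ outside which $\lambda|_V$ has mass less than $\eps$. Let $Q_1,\dots,Q_N$ be all closed dyadic cubes of side $h$ that meet it. For small $h$ they lie in $V$ and have diameter less than $\eps/2$. The graph joining two cubes with a common face is connected. Fix a spanning tree of it.

For each edge $\{i,j\}$ of the tree, let $P$ be the open cube of side $h/4$ centred at the centre of the common face of $Q_i$ and $Q_j$. These cubes have disjoint closures. After relabelling, write $P=(a,b)\times B$, where $\{a\}\times B\subset Q_i$ and $\{b\}\times B\subset Q_j$. Let $x'$ denote the projection of $x\in P$ to $B$. We have $J(P\times P)=\infty$ and $J\{(x,y)\in P\times P:x'=y'\}=0$. So for some $s>0$,
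\[
J\{(x,y)\in P\times P:|x'-y'|>s\}>4N/\eps.
\]
Divide $B$, up to dyadic hyperplanes, into open dyadic cubes of diameter less than $s$. Assign each of them to $i$ or $j$ by independent fair coin tosses, and let $B_i$ and $B_j$ be the two unions. For $J$-almost every pair in the displayed set, the event $\{x'\in B_i,\ y'\in B_j\}$ has probability $1/4$. Hence some assignment satisfies
\[
J\big(((a,b)\times B_i)\times((a,b)\times B_j)\big)>N/\eps.
\]
Remove $\overline P$ from the interiors of $Q_i$ and $Q_j$. Then attach the teeth $[a,b)\times B_i$ to the first and $(a,b]\times B_j$ to the second.

Do this for every edge, and let $V_i$ be what the interior of $Q_i$ has become. It is a cube with shallow notches, with teeth attached at the bottoms of the notches. So $V_i$ is open and connected, and its diameter is less than $\eps$. The $V_i$ are disjoint and cover $\bigcup Q_i$ up to dyadic hyperplanes. Each of the $N-1$ edges has conductance greater than $N/\eps$.
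\end{proof}

\begin{theorem}\label{THMRES}
Let $(\cE,\cF)$ be a regular Dirichlet form satisfying {\rm(H1)} or {\rm(H2)}. For every finite measure $\lambda$ on $U$ and every $\eps>0$ there is a totally disconnected compact set $K\subset U$ such that $\lambda(U\setminus K)<\eps$ and
\begin{equation}\label{EQRES}
|u(x)-u(y)|^2\le\eps\,\cE(u),\qquad x,y\in K,\quad u\in\cF^K\cap C_c(E).
\end{equation}
A function that belongs to every regular subspace is constant $m$-a.e.\ on $U$. In particular $\cF$ has proper regular subspaces, and it has no minimal one.
\end{theorem}

\begin{proof}
We construct finite families of cells $\cG_0=\{U\},\cG_1,\cG_2,\dots$, and write $W_n$ for the union of $\cG_n$. The family $\cG_n$ is obtained by applying Lemma~\ref{LMCELL} to each cell of $\cG_{n-1}$. The resulting cells are called its \emph{children}, and the edges of the trees are called \emph{links}.

For a link $e$ joining $V$ and $V'$, taken in a fixed order, the number $J_e=J(V\times V')$ is positive and finite. Let $\lambda_e$ be the sum of the two marginals of the probability measure $J_e^{-1}J|_{V\times V'}$. At step $n\ge1$ put $\lambda_n=\eps^{-1}\lambda+\sum\lambda_e$, the sum being over the finitely many links created earlier. By Lemma~\ref{LMCELL} we can arrange that the cells of $\cG_n$ have diameter less than $1/n$, and that
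\[
\lambda_n(W_{n-1}\setminus W_n)<2^{-n-1},\qquad\sum_{e\text{ created at step }n}J_e^{-1}<2^{-n-1}\eps.
\]

Let $K=\bigcap_nW_n$. The closure of $W_{n+1}$ is a compact subset of $W_n$, so $K$ is compact and meets every cell of the construction. It is totally disconnected, and $\lambda(U\setminus K)<\eps$.

For a link $e$ joining $V$ and $V'$, put $K_e=(K\cap V)\times(K\cap V')$. If $e$ was created at step $n$, then $\lambda_e(W_n\setminus K)\le\sum_{l>n}2^{-l-1}<1/2$. So $J(K_e)\ge J_e/2$, and
\begin{equation}\label{EQTOTAL}
\sum_eJ(K_e)^{-1}\le\eps.
\end{equation}
The sets $K_e$ are disjoint, because a pair $(x,y)\in K_e$ determines the first generation in which $x$ and $y$ lie in different cells.

Let $u\in\cC^K$. For each cell $V$ of the construction, let $I_V$ be the convex hull of $u(K\cap V)$. For a link $e$ joining $V$ and $V'$, let $\delta_e$ be the distance between $I_V$ and $I_{V'}$. Then
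\[
\delta_e^2J(K_e)\le\int_{K_e}(\nabla u)^2dJ.
\]
The children of a cell $V$ are joined by a tree. So their intervals, together with intervals of length $\delta_e$ bridging the links, form a connected set containing $u(K\cap V)$. Therefore
\[
|I_V|\le\sum_{V'\text{ child of }V}|I_{V'}|+\sum_{e\text{ among the children of }V}\delta_e.
\]
Since $u$ is locally constant on the compact set $K$, we have $|I_V|=0$ for all $V\in\cG_n$ when $n$ is large. Iterating the inequality and using \eqref{EQTOTAL}, we obtain
\[
|I_U|^2\le\Big(\sum_e\delta_e\Big)^2\le\sum_eJ(K_e)^{-1}\sum_e\delta_e^2J(K_e)\le\eps\|\nabla u\|^2.
\]
By Lemma~\ref{LMSTD}(1) this extends to $\cF^K\cap C_c(E)$, which proves \eqref{EQRES}.

Now take for $\lambda$ a probability measure equivalent to $m|_U$, and let $f$ belong to every regular subspace. Then $f\in\cF^K$, so by approximation $f$ satisfies \eqref{EQRES} for a.e.\ $x,y\in K$. Hence
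\[
(\lambda\otimes\lambda)\{(x,y):|f(x)-f(y)|^2>\eps\,\cE(f)\}\le2\eps.
\]
As $\eps$ is arbitrary, $f$ is a.e.\ constant on $U$. Some functions in $\cC$ are not constant on $U$, so a proper regular subspace exists. Every regular subspace has the same jumping measure, and so it has a proper regular subspace in turn.
\end{proof}

\subsection{L\'evy processes}

Let $X$ be a symmetric L\'evy process on $\R^d$ with characteristic exponent
\[
\psi(\xi)=\tfrac12\,\xi\cdot\Sigma\xi+\int(1-\cos\xi\cdot y)\,\nu(dy).
\]
Its Dirichlet form on $L^2(\R^d)$ is $\cE(u)=\int\psi|\hat u|^2d\xi$, defined on all $u$ for which this is finite, and $C_c^\infty(\R^d)$ is a core \cite[Example~1.4.1]{FOT}. Here $k=0$ and $J(dx,dy)=\frac12dx\,\nu(dy-x)$, and $\cE^c\ne0$ if and only if $\Sigma\ne0$.

\begin{theorem}\label{THMLEVY}
Let $(\cE,\cF)$ be the Dirichlet form of $X$.
\begin{itemize}
\item[(1)] If $d=1$, then $\cF$ has a proper regular subspace if and only if $\Sigma\ne0$ or $\int(1\wedge|y|)\,\nu(dy)=\infty$.
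\item[(2)] If $d\ge2$, then $\cF$ has a proper regular subspace if and only if $\Sigma\ne0$ or $\nu(\R^d)=\infty$.
\item[(3)] In every dimension, $\cF$ has a proper regular extension if and only if $\Sigma\ne0$.
\end{itemize}
If the condition on $\nu$ in {\rm(1)} or {\rm(2)} holds, then there is no minimal regular subspace, and the intersection of all regular subspaces is $\{0\}$.
\end{theorem}

\begin{proof}
If $\Sigma\ne0$, proper subspaces and extensions exist by Theorems~\ref{THMEX} and \ref{THMEXT}(1). If $\Sigma=0$, Plancherel's formula gives $\cC=\cD$, so there is no proper extension by Theorem~\ref{THMEXT}(2). This proves (3).

Let $d=1$ and $\int(1\wedge|y|)\,\nu(dy)=\infty$. For all $t\in\R$ and $\delta>0$,
\[
J\big((t-\delta,t)\times(t,t+\delta)\big)\ge\tfrac12\int_{(0,\delta)}y\,\nu(dy)=\infty.
\]
So (H1) holds with $U=\R$. Let $d\ge2$ and $\nu(\R^d)=\infty$. If $V$ contains a ball of radius $2\delta$, then
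\[
J(V\times V)\ge\tfrac12|B(0,\delta)|\,\nu(B(0,\delta))=\infty.
\]
So (H2) holds with $U=\R^d$. In both cases Theorem~\ref{THMRES} gives proper subspaces and the last assertion.

It remains to treat two cases with $\Sigma=0$. They are known \cite{LYk,QYZ}, and we include short proofs. If $\nu$ is finite, then $\cE$ is bounded on $L^2(\R^d)$, so every regular subspace equals $L^2(\R^d)$.

Let $d=1$ and $\int(1\wedge|y|)\,\nu(dy)<\infty$. By Theorem~\ref{THMEX} it suffices to show that $f\in\cF^K$ for every $f\in C_c^\infty(\R)$ and every nowhere dense compact $K$. For Lipschitz $v$ with compact support,
\begin{equation}\label{EQBV}
\cE(v)\le\|v\|_\infty\int\big(|y|\,\|v'\|_{L^1}\wedge2\|v\|_{L^1}\big)\,\nu(dy).
\end{equation}
For $0<h<1$ choose points $t_0<\dots<t_N$ outside $K$, with mesh at most $h$, lying in a fixed bounded interval, and such that $\supp f\subset(t_0,t_N)$. Take $\eta>0$ smaller than every spacing and so small that the intervals $[t_i-\eta,t_i]$ miss $K$. Let $u_h$ be the continuous function that equals $f(t_i)$ on $[t_i,t_{i+1}-\eta]$, is linear on $[t_{i+1}-\eta,t_{i+1}]$, and vanishes outside $[t_0,t_N]$. Then $u_h\in\cC^K$, $\|u_h'\|_{L^1}\le\|f'\|_{L^1}$ and $\|u_h-f\|_\infty\le h\|f'\|_\infty$. By \eqref{EQBV}, $\cE_1(u_h-f)\to0$ as $h\to0$.
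\end{proof}

The processes associated with these subspaces can be very different from the original one.

\begin{corollary}\label{CORSTABLE}
Let $d\ge2$ and $0<\alpha<2$. There is a Hunt process on $\R^d$, symmetric with respect to Lebesgue measure and associated with a regular Dirichlet form, with the following properties. It has no diffusion part, no killing, and exactly the jumping measure of the isotropic $\alpha$-stable process. Every point of some compact set of positive Lebesgue measure is non-polar for it.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{THMRES} to the stable form, with $\lambda$ the uniform distribution on a ball and $\eps=1/2$. Then $|K|>0$. Averaging \eqref{EQRES} over $y\in K$ gives
\[
|u(x)|\le|K|^{-1/2}\|u\|_{L^2}+\cE(u)^{1/2},\qquad x\in K,\quad u\in\cF^K\cap C_c(\R^d).
\]
So the Dirac mass at $x$ has finite energy integral for $(\cE,\cF^K)$. Such a measure charges no set of zero capacity \cite[Lemma~2.2.3]{FOT}. The process associated with $(\cE,\cF^K)$ therefore has the stated properties.
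\end{proof}

\begin{remark}
All points are polar for the stable process itself when $d\ge2$. Conditions under which a pure jump form has the maximal domain are given in \cite{SU} and \cite{Mu}, the latter assuming a capacity upper bound in addition to estimates of the jump kernel. Corollary~\ref{CORSTABLE} shows that in dimension $d\ge2$ regularity and the jump kernel alone do not suffice, however small $\alpha$ is. The contrast with the line is visible in Lemma~\ref{LMCELL}. An interval is divided at a point, and only the jumps over that point connect the two parts. A cube can be divided along a comb, which separates the endpoints of a fixed proportion of the jumps longer than any prescribed length.
\end{remark}

\end{document}
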